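\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\LR}{\mathrm{LR}}

\begin{document}

\title{Wilks and Sandwich Inequalities for Cube Root Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limiting distribution of a vector-valued cube root $M$-estimator depends on an infinite-dimensional nuisance parameter, and little is known about its shape. This paper shows that it always has a log-concave density, and that valid inference requires neither resampling nor knowledge of the full covariance kernel. The criterion-difference statistic for $k$ restrictions is dominated, in the increasing convex order, by a weighted sum of $k$ independent maxima of Brownian motion with parabolic drift. This bound is attained. The quantiles of each linear combination of the estimator are bounded by a universal multiple of an explicit sandwich formula. No constant depends on the number of nuisance parameters. The results give conservative confidence sets that shrink at the rate of the estimator, under the assumptions used to justify the reshaped bootstrap.
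\end{abstract}

\section{Introduction}

Kim and Pollard (1990) showed that many $M$-estimators with discontinuous criterion functions converge at the cube root rate to the maximizer of a Gaussian process with quadratic drift. The maximum score estimator of Manski (1975) and the classifiers of Mohammadi and van de Geer (2005) are of this kind. Seo and Otsu (2018) extended the theory to criteria that vary with the sample size, such as that of Honor\'e and Kyriazidou (2000).

For a scalar parameter the limit is a multiple of the distribution of Chernoff (1964), which is well understood. Groeneboom (1989) expressed its density through Airy functions, and Groeneboom and Wellner (2001) tabulated it. Balabdaoui and Wellner (2014) proved that the density is log-concave, and Zhang and Zhou (2026) that it is strongly log-concave. Inference needs only a scale estimate and a table.

With two or more parameters, the limit depends on an entire covariance kernel and the Airy function methods no longer apply. Inference has therefore relied on resampling. The standard bootstrap is inconsistent (Abrevaya and Huang, 2005). Consistent alternatives include subsampling (Delgado, Rodr\'iguez-Poo, and Wolf, 2001), the $m$ out of $n$ bootstrap (Lee and Pun, 2006), and the reshaped bootstrap of Cattaneo, Jansson, and Nagasawa (2020, henceforth CJN). Each draw requires the solution of a nonconvex optimization problem. The distribution being estimated has itself remained obscure. Even continuity of its distribution function was established only recently, by Cattaneo, Cox, Jansson, and Nagasawa (2025), under a condition linking the drift to the kernel.

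This paper gives three results that hold for every dimension and every kernel allowed by CJN. First, the limiting distribution has a log-concave density. Second, the weighted chi-square theorem for quasi-likelihood ratio statistics (Kent, 1982) survives as a sharp inequality, with one term for each restriction tested. Third, the sandwich formula survives as an inequality with an explicit constant. The last two results reduce inference on one coefficient to estimating a Hessian and a single value of the kernel. For the maximum score estimator with errors independent of the regressors, a single scalar calibrates all linear hypotheses.

Other approaches also avoid simulating the limit. Banerjee and Wellner (2001) and Banerjee and McKeague (2007) obtained tabulated limits for likelihood ratio and criterion-difference statistics when the nonregular parameter is scalar. Horowitz (1992) changes the estimator by smoothing the criterion. Kuchibhotla, Balakrishnan, and Wasserman (2024) and Takatsu and Kuchibhotla (2025) split the sample. Rosen and Ura (2025) give finite-sample tests of the whole coefficient vector in binary response models. To our knowledge, the procedures below are the first to supply universal critical values for the unmodified full-sample estimator in the presence of cube root nuisance parameters. Unlike the reshaped bootstrap, they are conservative.

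The proofs use Pr\'ekopa's theorem and the Sudakov--Fernique inequality. They also exploit stationarity of increments to study the location of a maximum, as do Groeneboom (1989), Cattaneo, Cox, Jansson, and Nagasawa (2025), and Aurzada and Helmer (2026).

Section 2 explains the ideas. Section 3 states the results, and Section 4 gives examples. Section 5 concludes, and Section 6 contains the proofs.

\section{Heuristics}

Let $G$ be a centered Gaussian process on $\R^d$, let $H$ be positive definite, and put
\begin{equation}\label{Y}
Y(s)=G(s)-\tfrac12 s'Hs,\qquad Z=\argmax_{s\in\R^d}Y(s),\qquad v(s)=\V[G(s)].
\end{equation}
Think of $Y$ as the limit of a localized criterion function. Inference on $\lambda'\theta_0$ can be based on $\lambda'Z$ or on the criterion difference
\[
D=\max_sY(s)-\max_{\lambda's=0}Y(s).
\]
Let $u$ be proportional to $H^{-1}\lambda$, with $u'Hu=1$. Every $s$ can be written as $tu+w$ with $\lambda'w=0$, and then $s'Hs=t^2+w'Hw$.

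In a regular problem $G$ is linear, so $G(tu+w)=G(tu)+G(w)$. The maximizations over $t$ and $w$ separate, and both $\lambda'Z$ and $D$ can be computed on the line spanned by $u$. This is the origin of the classical formulas.

Under cube root asymptotics $G$ does not separate. But $v$ is now homogeneous of degree one, and this turns out to force $v$ to be a \emph{norm}. In particular,
\[
v(tu+w)\le v(tu)+v(w).
\]
The increments of $G$ therefore have no more variance than those of a process that does separate, with independent components. The Sudakov--Fernique inequality then compares the expected maxima of the two processes.

Although $D$ is a difference of maxima, this comparison controls its tail. For $c\ge0$,
\[
(D-c)_+ +\max_{\lambda's=0}Y(s)=\sup_s\big\{Y(s)-c\,\I(\lambda's\ne0)\big\}.
\]
The right side is a single supremum, and the second term on the left has the same law for both processes. Hence $\E[(D-c)_+]$ is largest in the separable case, where the problem is one-dimensional.

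A second observation concerns shape. Since $G$ has stationary increments, the event that $z$ maximizes $Y$ corresponds, after a translation, to
\[
G(s)\le \tfrac12s'Hs+z'Hs\qquad\text{for all }s.
\]
These constraints are linear in the pair $(G,z)$, so their Gaussian probability should be log-concave in $z$. That probability is zero, but the argument becomes rigorous on a randomly shifted grid. Log-concavity in turn improves the conversion of bounds on $\E[(D-c)_+]$ into critical values.

\section{Main Result}

Let $z_1,\dots,z_n$ be independent copies of a random vector $z$. For $\theta\in\Theta\subseteq\R^d$, define
\[
\hat M_n(\theta)=\frac1n\sum_{i=1}^n m_n(z_i,\theta),\qquad M_n(\theta)=\E[m_n(z,\theta)].
\]
The estimand $\theta_0$ maximizes the limit $M_0$ of $M_n$. Write
\[
\Theta^\delta=\{\theta\in\Theta:\|\theta-\theta_0\|\le\delta\},\quad
\bar m_n=\sup_{\theta\in\Theta}|m_n(z,\theta)|,\quad
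\bar d_n^{\delta}=\sup_{\theta\in\Theta^\delta}|m_n(z,\theta)-m_n(z,\theta_0)|.
\]
We use the assumptions of CJN without additions. Uniform manageability is the uniform entropy condition of Kim and Pollard (1990). Suprema and estimators are assumed measurable.

\begin{description}
\item[Condition CRA.] There are numbers $q_n>0$ such that $r_n=(nq_n)^{1/3}\to\infty$ and the following hold.

(i) The classes $\{m_n(\cdot,\theta):\theta\in\Theta\}$ are uniformly manageable for $\bar m_n$, and $q_n\E[\bar m_n^2]=O(1)$. Moreover, $M_n\to M_0$ uniformly, and $\sup_{\Theta\setminus\Theta^\delta}M_0<M_0(\theta_0)$ for each $\delta>0$.

(ii) The point $\theta_0$ is interior to $\Theta$. On a fixed neighborhood of it, $M_n$ and $M_0$ are $C^2$ and $\nabla^2M_n\to\nabla^2M_0$ uniformly. Moreover, $r_n\nabla M_n(\theta_0)\to0$, and $H=-\nabla^2M_0(\theta_0)$ is positive definite.

(iii) For some $\delta_0>0$, the classes $\{m_n(\cdot,\theta)-m_n(\cdot,\theta_0):\theta\in\Theta^\delta\}$, with $n\ge1$ and $0<\delta\le\delta_0$, are uniformly manageable for $\bar d_n^\delta$, and $\sup_{0<\delta\le\delta_0}q_n\E[(\bar d_n^\delta)^2]/\delta=O(1)$.

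(iv) There is a kernel $\mathcal C$ with $\mathcal C(s,s)+\mathcal C(t,t)>2\mathcal C(s,t)$ for $s\ne t$ such that, whenever $0<\delta_n=O(r_n^{-1})$, we have $q_n^3r_n^{-1}\E[(\bar d_n^{\delta_n})^4]\to0$ and, for all $s,t$, uniformly in $\theta\in\Theta^{\delta_n}$,
\[
\frac{q_n}{\delta_n}\E\big[\{m_n(z,\theta+\delta_ns)-m_n(z,\theta)\}\{m_n(z,\theta+\delta_nt)-m_n(z,\theta)\}\big]\to\mathcal C(s,t).
\]

(v) Whenever $0<\delta_n=O(r_n^{-1})$,
\[
\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{0<\delta\le\delta_n}\frac{q_n}{\delta}\E\big[(\bar d_n^\delta)^2\,\I(q_n\bar d_n^\delta>C)\big]=0,
\]
and $\E|m_n(z,\theta)-m_n(z,\vartheta)|=O(\|\theta-\vartheta\|)$ uniformly over $\theta,\vartheta\in\Theta^{\delta_n}$.
\end{description}

From now on, $G$ is the continuous centered Gaussian process with kernel $\mathcal C$, and $Y$, $Z$, and $v$ are as in \eqref{Y}. The estimator $\hat\theta_n$ satisfies $\hat M_n(\hat\theta_n)\ge\sup_\Theta\hat M_n-o_{\P}(r_n^{-2})$. Put
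\[
Y_n(s)=r_n^2\big[\hat M_n(\theta_0+s/r_n)-\hat M_n(\theta_0)\big].
\]
CJN (Theorem 1 and its proof) show that under Condition CRA,
\begin{equation}\label{CJN}
Y_n\rightsquigarrow Y\ \text{ uniformly on compact sets},\qquad r_n(\hat\theta_n-\theta_0)\rightsquigarrow Z.
\end{equation}

Consider the parameter $\Lambda'\theta_0$, where $\Lambda$ is a $d\times k$ matrix of rank $k$. The limiting criterion difference is
\[
D=\max_sY(s)-\max_{\Lambda's=0}Y(s).
\]
Define directions $u_j$ and weights $\kappa_j$ by
\[
U=(u_1,\dots,u_k)=H^{-1}\Lambda(\Lambda'H^{-1}\Lambda)^{-1/2},\qquad \kappa_j=v(u_j)^{2/3}.
\]
Let $W$ be a standard two-sided Brownian motion, and let $\mathcal B$ and $\mathcal T$ be the maximum and the maximizer of $W(t)-t^2/2$. Thus $4^{-1/3}\mathcal T$ has Chernoff's distribution. With $\mathcal B_1,\dots,\mathcal B_k$ independent copies of $\mathcal B$, set
\begin{equation}\label{calpha}
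S=\sum_{j=1}^k\kappa_j\mathcal B_j,\qquad
c_\alpha=\min_{c\ge0}\Big\{c+\frac{\E[(S-c)_+]}{2\alpha-\alpha^2}\Big\}.
\end{equation}
Equivalently, $c_\alpha$ is the mean of $S$ over its upper tail of probability $2\alpha-\alpha^2$.

Finally, for $\lambda\in\R^d\setminus\{0\}$, define the sandwich scale and its multiplier by
\begin{equation}\label{sandwich}
\sigma_\lambda=\big\{v(H^{-1}\lambda)\,\lambda'H^{-1}\lambda\big\}^{1/3},\qquad
w_\alpha=\frac32\Big\{\frac{\phi(\zeta_\alpha)}{\alpha}\Big\}^{2/3},
\end{equation}
where $\phi$ is the standard normal density and $\zeta_\alpha$ its upper $\alpha$-quantile.

\begin{theorem}\label{main}
Suppose Condition CRA holds, and let $\alpha\in(0,1/2]$.
\begin{enumerate}
\item[(a)] $Z$ has an even, log-concave Lebesgue density on $\R^d$. The distribution function of $D$ is log-concave.
\item[(b)] $\E[(D-c)_+]\le\E[(S-c)_+]$ for every $c\ge0$. Moreover, $\P[D<c_\alpha]\ge1-\alpha$.
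\item[(c)] $\P[\,|\lambda'Z|<w_\alpha\sigma_\lambda]\ge1-\alpha$ for every $\lambda\ne0$.
\item[(d)] If $k=d$, the limiting regret satisfies $\E[Z'HZ/2]=\E[D]/3\le\E[S]/3$.
\end{enumerate}
\end{theorem}

Part (a) extends the theorem of Balabdaoui and Wellner (2014) to every dimension. For quadratic drift, it strengthens the continuity theorem of Cattaneo, Cox, Jansson, and Nagasawa (2025) and dispenses with their reproducing kernel Hilbert space condition. It also has a consequence for the reshaped bootstrap. Weak convergence to a law with a density is uniform over convex sets (Ranga Rao, 1962), so the approximation in Theorem 1 of CJN is consistent uniformly over convex Borel sets.

The first inequality in (b) and the inequality in (d) are sharp. Given any $H$, $\Lambda$, and positive weights, equality holds for
\begin{equation}\label{additive}
G(Ut+w)=\sum_{j=1}^k\kappa_j^{3/4}W_j(t_j)+G(w),\qquad\Lambda'w=0,
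\end{equation}
where the $W_j$ are independent copies of $W$, independent of the last term. Indeed, $D$ then has the law of $S$. A critical value that depends only on $H$ and the weights can therefore never be below the upper $\alpha$-quantile of $S$. When $\Lambda=\lambda$, the same process gives $\lambda'Z$ the law of $\sigma_\lambda\mathcal T$, so the multiplier in (c) can never be below the upper $\alpha$-quantile of $|\mathcal T|$.

\subsection{Feasible Inference}

The theorem leads to the following procedure.

\medskip\noindent
\emph{Step 1.} Compute $\hat\theta_n$ and a symmetric consistent estimator $\tilde H_n$ of $H$. The numerical derivative estimator of CJN (Lemma 1) is consistent under Condition CRA if its step $\epsilon_n$ satisfies $\epsilon_n\to0$ and $r_n\epsilon_n\to\infty$.

\smallskip\noindent
\emph{Step 2.} Obtain $\tilde c_\alpha$ and $\tilde\sigma_\lambda$ from \eqref{calpha} and \eqref{sandwich} by replacing $H$ with $\tilde H_n$ and $v$ with
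\[
\tilde v_n(s)=\frac{r_nq_n}{n}\sum_{i=1}^n\big\{m_n(z_i,\hat\theta_n+s/r_n)-m_n(z_i,\hat\theta_n)\big\}^2 .
\]

\noindent
\emph{Step 3.} Report $\mathrm{CI}_n=[\lambda'\hat\theta_n\pm w_\alpha\tilde\sigma_\lambda/r_n]$ or $\mathrm{CS}_n=\{\tau:\LR_n(\tau)\le\tilde c_\alpha\}$, where
\[
\LR_n(\tau)=r_n^2\Big[\sup_{\theta\in\Theta}\hat M_n(\theta)-\sup_{\theta\in\Theta:\,\Lambda'\theta=\tau}\hat M_n(\theta)\Big].
\]

\begin{theorem}\label{feasible}
Suppose Condition CRA holds, $\tilde H_n\to_{\P}H$, and $\alpha\in(0,1/2]$. Then $\tilde v_n\to_{\P}v$ uniformly on compact sets, $\LR_n(\Lambda'\theta_0)\rightsquigarrow D$, and
\[
\liminf_{n\to\infty}\P[\lambda'\theta_0\in\mathrm{CI}_n]\ge1-\alpha,\qquad
\liminf_{n\to\infty}\P[\Lambda'\theta_0\in\mathrm{CS}_n]\ge1-\alpha.
\]
Moreover, the radius $R_n=r_n\sup_{\tau\in\mathrm{CS}_n}\|(\Lambda'H^{-1}\Lambda)^{-1/2}(\tau-\Lambda'\theta_0)\|$ satisfies
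\[
\limsup_{n\to\infty}\P[R_n\ge x]\le 10\,c_\alpha/x^2\qquad\text{for all }x>0.
\]
\end{theorem}

Neither the critical values nor the bound on the radius involves the number $d-k$ of nuisance parameters. In contrast, projecting a joint confidence set requires a critical value for all $d$ parameters.

\subsection{Critical Values}

The law of $\mathcal B$ is known explicitly (Groeneboom, 1989; Janson, Louchard, and Martin-L\"of, 2010), so $c_\alpha$ can be computed by one-dimensional convolution and integration. For $k=1$ there is also an elementary bound.

For $a>0$ we have $t^2/2\ge a|t|-a^2/2$, and $\sup_{t\ge0}\{W(t)-at\}$ is exponential with rate $2a$. Taking $a=(2x/3)^{1/2}$ gives $\P[\mathcal B>x]\le2\exp\{-2(2x/3)^{3/2}\}$. Averaging the implied quantile bounds and applying Jensen's inequality yields
\[
c_\alpha\le\kappa_1\bar c_\alpha,\qquad
\bar c_\alpha=\frac32\Big\{\frac12+\frac12\log\frac{2}{2\alpha-\alpha^2}\Big\}^{2/3}.
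\]
In the other direction, evaluating $W(t)-t^2/2$ at $t=(\zeta_\alpha/2)^{2/3}$ shows that the upper $\alpha$-quantile of $\mathcal B$ is at least $\frac32(\zeta_\alpha/2)^{4/3}$. The ratio of $\bar c_\alpha$ to the smallest universally valid constant therefore tends to one as $\alpha\to0$.

\begin{table}[h]
\centering
\caption{Universal constants for one restriction.}
\medskip
\begin{tabular}{cccc}
\hline\hline
$\alpha$ & $\bar c_\alpha$ & $w_\alpha$ & Upper $\alpha$-quantile of $|\mathcal T|$\\
\hline
0.10 & 2.12 & 2.19 & 1.34\\
0.05 & 2.39 & 2.44 & 1.58\\
0.01 & 2.99 & 2.89 & 2.04\\
\hline
\end{tabular}

\smallskip
\parbox{0.85\textwidth}{\footnotesize Notes: $\bar c_\alpha$ and $w_\alpha$ are rounded up. The last column rescales the quantiles of Groeneboom and Wellner (2001) and is a lower bound for any valid replacement of $w_\alpha$.}
\end{table}

\section{Examples}

\subsection{Maximum Score}

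Let $y=\I(x_1+x_2'\theta_0+\varepsilon\ge0)$, where $\varepsilon$ has median zero given $(x_1,x_2)$, and let $m_n(z,\theta)=(2y-1)\I(x_1+x_2'\theta\ge0)$. Write
\[
f=f_{x_1|x_2}(-x_2'\theta_0\,|\,x_2),\qquad g=f_{\varepsilon|x_1,x_2}(0\,|-x_2'\theta_0,x_2)
\]
for the conditional densities at the decision boundary. Under their primitive conditions, CJN verify Condition CRA with
\[
q_n=1,\qquad H=2\E[fg\,x_2x_2'],\qquad v(s)=\E[f\,|x_2's|].
\]
Both theorems apply. If $g>0$, the Cauchy--Schwarz inequality and $u_j'Hu_j=1$ also give
\[
\kappa_j\le\bar\kappa=\big\{\E[f/(2g)]\big\}^{1/3}\qquad\text{for every }\Lambda\text{ and }j.
\]
Since $c_\alpha$ is nondecreasing in the weights, $\bar\kappa$ acts as a dispersion parameter for all linear hypotheses.

Suppose further that $\varepsilon$ is independent of the regressors and that the first element of $x_2$ equals one. Then $g$ is constant, and $\bar\kappa^3=v(e_1)^2/H_{11}$, where $e_1$ is the first unit vector. Thus $\tilde\kappa=\{\tilde v_n(e_1)^2/\tilde H_{n,11}\}^{1/3}$ is consistent, and only one element of the Hessian has to be estimated.

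In this example, $n^{1/3}\LR_n(\tau)$ is the number of correct predictions lost by imposing the restriction. The following test of one linear restriction therefore has asymptotic level at most $5\%$, for any fixed number of regressors:
\begin{center}
reject if the restriction costs more than $2.39\,\tilde\kappa\,n^{1/3}$ correct predictions.
\end{center}

\subsection{Panel and Conditional Maximum Score}

CJN also give primitive conditions for Condition CRA for the panel estimator of Manski (1987) and the dynamic panel estimator of Honor\'e and Kyriazidou (2000). In the latter case $q_n$ is a power of the bandwidth. Both theorems apply under those conditions.

\subsection{Empirical Risk Minimization}

Mohammadi and van de Geer (2005) estimate $d$ thresholds on a scalar feature. Here $H$ is diagonal and $G$ is a sum of independent Brownian motions, one for each coordinate. For hypotheses that fix a subset of the thresholds, \eqref{additive} holds and $D$ has exactly the law of $S$. The extremal case of Theorem \ref{main}(b) thus occurs in a standard model.

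The same model shows how the bounds can be loose. Suppose $H=I_d$, $v(s)=\sum_j|s_j|$, and $\lambda=d^{-1/2}(1,\dots,1)'$. Then $\lambda'Z$ has the variance of $\mathcal T$, whereas $\sigma_\lambda=d^{1/6}$.

\section{Conclusion}

Cube root limits in any dimension are log-concave, and their tails are controlled by one-dimensional problems in the directions familiar from regular theory. This permits inference with universal critical values.

Independence of the observations is not used in the Gaussian arguments. The coverage statements remain true for dependent data whenever \eqref{CJN}, \eqref{incr}, and \eqref{tight} hold and consistent estimators of $H$ and, locally uniformly, of $v$ are available.

We have not determined the best universal quantile constants. We conjecture that $D$ is stochastically smaller than $S$, and $|\lambda'Z|$ stochastically smaller than $\sigma_\lambda|\mathcal T|$. The second statement would reduce the $95\%$ multiplier from $2.44$ to about $1.58$. Our guarantees are asymptotic, with $d$ fixed, and finite-sample performance remains to be studied.

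\section{Proofs}

We use the following known facts.
\begin{description}
\item[F1.] Gaussian measures on Euclidean space are log-concave, as are all measures with log-concave densities. Marginals of log-concave functions are log-concave (Pr\'ekopa, 1973). Weak limits of log-concave probability measures are log-concave, and such a measure has a log-concave density unless it is concentrated on a hyperplane (Borell, 1974, 1975).
\item[F2.] If Gaussian vectors $X$ and $X^\circ$ have equal means and $\V[X_i-X_j]\le\V[X^\circ_i-X^\circ_j]$ for all $i,j$, then $\E[\max_iX_i]\le\E[\max_iX_i^\circ]$. This form of the Sudakov--Fernique inequality is in Vitale (2000).
\item[F3.] A continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have positive variance, almost surely has at most one maximizer (Kim and Pollard, 1990, Lemma 2.6).
\item[F4.] For uniformly manageable classes $\mathcal F$ with envelopes $F$, there is a common constant $J$ such that
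$\E\sup_{f\in\mathcal F}|\sum_{i=1}^n\{f(z_i)-\E f(z)\}|\le J(n\E[F^2])^{1/2}$
(Pollard, 1989, Theorem 4.2).
\end{description}

\subsection{Two Lemmas}

\begin{lemma}\label{norm}
Under Condition CRA, $v(s)>0$ for $s\ne0$, and
\begin{equation}\label{incr}
\V[G(s)-G(t)]=v(s-t),\qquad v(as)=|a|v(s)\qquad(s,t\in\R^d,\ a\in\R).
\end{equation}
These properties imply that $v$ is a norm and that $|G(s)|\le\Xi(1+\|s\|)$ for all $s$, where $\E[\Xi^2]<\infty$.
\end{lemma}

\begin{proof}
Fix $h,s\in\R^d$ and $a>0$ with $a\ge\|h\|$. Apply CRA(iv) with $\delta_n=a/r_n$ at the point $\theta_0+h/r_n$ to get
\[
r_nq_n\E\big[\{m_n(z,\theta_0+(h+s)/r_n)-m_n(z,\theta_0+h/r_n)\}^2\big]\to a\,v(s/a).
\]
Taking $h=0$ shows that $a\,v(s/a)=v(s)$ for all $a>0$. For general $h$, expand the square around $m_n(z,\theta_0)$ and apply CRA(iv) at $\theta_0$. The limit is then seen to equal $\V[G(h+s)-G(h)]$. This proves the first identity in \eqref{incr}, which implies that $v$ is even and hence the second. Positivity follows from CRA(iv).

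The function $\sqrt v$ is subadditive by \eqref{incr}, so $v(s)\le C\|s\|$ and $v$ is continuous. Since $\exp\{-v(s-t)/2\}=\E[e^{iG(s)}e^{-iG(t)}]$, the function $\exp(-v/2)$ is positive definite. By Bochner's theorem it is the characteristic function of a random vector $\xi$. By homogeneity, $s'\xi$ is Cauchy with scale $v(s)/2$. Thus $\E|s'\xi|^p=C_pv(s)^p$ for $0<p<1$, with $0<C_p<\infty$. Subadditivity of $|\cdot|^p$ gives
\[
v(s+t)^p\le v(s)^p+v(t)^p .
\]
Letting $p\uparrow1$ proves the triangle inequality.

Finally, $G(a\,\cdot)$ has the law of $\sqrt a\,G$ for $a>0$. Hence $\Xi_j=\sup_{\|s\|\le2^j}|G(s)|$ has $L^2$ norm $C2^{j/2}$, and we can take $\Xi=\sum_{j\ge0}2^{1-j}\Xi_j$.
\end{proof}

It follows that $Y(s)\to-\infty$ as $\|s\|\to\infty$ and that the maximum of $Y$ over any subspace is integrable. By F3, $Y$ almost surely has a unique maximizer on any given nonempty closed set. Also, $G(-\,\cdot)$ and $G(h+\cdot)-G(h)$ have the law of $G$.

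\begin{lemma}\label{compare}
Let $U=(u_1,\dots,u_k)$ be any $d\times k$ matrix, $L$ any subspace of $\R^d$, $A\subset\R^k$ a nonempty countable set, and $a:A\to\R$. Then
\begin{multline*}
\E\sup_{t\in A,\,w\in L}\big\{G(Ut+w)+a(t)-\tfrac12w'Hw\big\}\\
\le\E\sup_{t\in A}\Big\{\sum_{j=1}^kv(u_j)^{1/2}W_j(t_j)+a(t)\Big\}+\E\max_{L}Y .
\end{multline*}
\end{lemma}

\begin{proof}
Take independent copies $W_1,\dots,W_k$ of $W$, independent of $G$, and put
\[
G^\circ(t,w)=\sum_jv(u_j)^{1/2}W_j(t_j)+G(w).
\]
Because $v$ is a norm,
\[
v\big(U(t-\bar t)+w-\bar w\big)\le\sum_jv(u_j)|t_j-\bar t_j|+v(w-\bar w)=\V[G^\circ(t,w)-G^\circ(\bar t,\bar w)].
\]
The left side is $\V[G(Ut+w)-G(U\bar t+\bar w)]$. Add the mean $a(t)-w'Hw/2$ to both processes and apply F2 on finite index sets. Let these sets increase to the product of $A$ and a countable dense subset of $L$, and use monotone convergence. The supremum involving $G^\circ$ splits into the two terms displayed.
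\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent\textit{Proof of (a).}
Let $L$ be a subspace of dimension $\ell\ge1$, identified with $\R^\ell$ through an orthonormal basis. Let $V$ be uniform on $[0,1)^\ell$ and independent of $G$. Let $Z_\delta$ maximize $Y$ over the grid $\delta(V+\mathbb Z^\ell)\subset L$, and put $D_\delta=\max Y-Y(Z_\delta)$. Since $Y$ is continuous, tends to $-\infty$, and has a unique maximizer on $L$, almost surely
\begin{equation}\label{grid}
Z_\delta\to\argmax_LY,\qquad D_\delta\to\max Y-\max_LY\qquad(\delta=1/j\to0).
\end{equation}

For $h\in L$ and $c\in\R\cup\{\infty\}$, let $p_\delta(h,c)$ be the probability of the event
\begin{align*}
G(s)&\le\tfrac12s'Hs+h'Hs&&\text{for all }s\in\delta\mathbb Z^\ell,\\
G(s)&\le\tfrac12s'Hs+h'Hs+c&&\text{for all }s\in\mathbb Q^d.
\end{align*}
The process $Y(h+s)-Y(h)$ has the law of $G(s)-s'Hs/2-h'Hs$. Hence $p_\delta(h,c)$ is the probability that $h$ maximizes $Y$ over $h+\delta\mathbb Z^\ell$ and $\max Y-Y(h)\le c$. Ties on the grid have probability zero. Conditioning on $V$, summing over grid points, and integrating over $V$ gives, for Borel sets $B\subset L$,
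\begin{equation}\label{density}
\P[Z_\delta\in B,\ D_\delta\le c]=\delta^{-\ell}\int_Bp_\delta(h,c)\,dh .
\end{equation}

Retain finitely many of the constraints defining $p_\delta$. They require a fixed Gaussian vector to lie in an orthant whose corner is affine in $(h,c)$. By F1, the probability of this event is log-concave in $(h,c)$. Pointwise limits preserve log-concavity, so $p_\delta$ is log-concave on $L\times\R$. Likewise, $p_\delta(\cdot,\infty)$ is log-concave on $L$.

First take $L=\{s:\Lambda's=0\}$. By \eqref{density} with $B=L$ and F1, $D_\delta$ has a log-concave distribution function. By \eqref{grid}, the distribution function of $D$ satisfies the log-concavity inequality at continuity points, and hence everywhere by right-continuity. If $L=\{0\}$, no grid is needed: the orthant argument applies directly to $\P[D\le c]=\P[G(s)\le s'Hs/2+c\text{ for all }s]$.

Next take $L=\R^d$ and $c=\infty$. Then $Z_\delta$ has a log-concave density, so the law of $Z$ is log-concave by \eqref{grid} and F1. It is symmetric because $Y(-\,\cdot)$ has the law of $Y$. By F1 and symmetry, it remains to exclude $\lambda'Z=0$ almost surely for some $\lambda\ne0$.

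Put $u=H^{-1}\lambda/(\lambda'H^{-1}\lambda)^{1/2}$ and $T=u'HZ=\lambda'Z/(\lambda'H^{-1}\lambda)^{1/2}$. For $x\in\R$, define
\begin{equation}\label{envelope}
e(x)=\max_s\big\{G(xu+s)-\tfrac12s'Hs\big\}=\max_s\big\{Y(s)+x\,u'Hs\big\}-\tfrac12x^2 .
\end{equation}
The second expression follows on replacing $s$ by $s-xu$. It shows that $e(x)+x^2/2$ is convex, so $e$ is locally Lipschitz and has a right derivative.

For fixed $x$, the first maximum in \eqref{envelope} is almost surely attained at a unique point $Z_x$, which has the law of $Z$. The second is attained at $xu+Z_x$, so the envelope theorem gives $e'(x)=u'HZ_x$. Thus $e'(x)$ has the law of $T$. If $T=0$ almost surely, Fubini's theorem shows that $e$ is almost surely constant. But $e(x)\ge G(xu)$, and $G(xu)$ is a nondegenerate Brownian motion in $x$, which is unbounded above. This contradiction proves (a).

\medskip\noindent\textit{Proof of (b).}
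Let $L=\{s:\Lambda's=0\}$. We have $U'HU=I_k$ and $U'Hw=0$ for $w\in L$. Every $s$ is therefore uniquely of the form $Ut+w$ with $t=U'Hs$ and $w\in L$, and
\[
Y(Ut+w)=G(Ut+w)-\tfrac12\|t\|^2-\tfrac12w'Hw .
\]
Fix $c\ge0$ and apply Lemma \ref{compare} with $A=\mathbb Q^k$ and $a(t)=-\|t\|^2/2-c\,\I(t\ne0)$. By continuity, the supremum on the left side is
\[
\max\big\{\max Y-c,\ \max_LY\big\}=(D-c)_++\max_LY .
\]
By Brownian scaling, $\max_t\{v(u_j)^{1/2}W_j(t)-t^2/2\}$ has the law of $\kappa_j\mathcal B$. The first supremum on the right side thus has the law of $(S-c)_+$. Canceling $\E\max_LY$ proves the first claim.

For the second claim, let $F$ be the distribution function of $D$, and let $c_0$ attain the minimum in \eqref{calpha}. Since $S$ is unbounded, $c_0<c_\alpha$. For any $c$ and any $x\ge0$, part (a) gives
\[
\{1-F(c-x)\}+\{1-F(c+x)\}\ge1-F(c-x)F(c+x)\ge1-F(c)^2 .
\]
Take $c\in(c_0,c_\alpha)$ and integrate over $0\le x\le c-c_0$. This yields
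\[
(c-c_0)\{1-F(c)^2\}\le\E[(D-c_0)_+]\le\E[(S-c_0)_+]=(2\alpha-\alpha^2)(c_\alpha-c_0).
\]
Letting $c\uparrow c_\alpha$ gives $\P[D<c_\alpha]^2\ge(1-\alpha)^2$.

\medskip\noindent\textit{Proof of (c).}
Let $u$, $T$, and $e$ be as in \eqref{envelope}, and fix $x>0$ and $c\in\R$. Apply Lemma \ref{compare} with
\[
U=u,\qquad L=\R^d,\qquad A=\{0,x\},\qquad a(0)=0,\qquad a(x)=-c.
\]
With $N$ standard normal, the lemma states that
\[
\E\max\{e(0),e(x)-c\}\le\E\big[(\sqrt{xv(u)}\,N-c)_+\big]+\E[e(0)].
\]
Choosing $s=Z$ in the second expression in \eqref{envelope} gives $e(x)-e(0)\ge xT-x^2/2$. Hence
\[
\E[(xT-x^2/2-c)_+]\le\E\big[(\sqrt{xv(u)}\,N-c)_+\big].
\]
Put $\rho=\{v(u)/x\}^{1/2}$ and $\bar\zeta=\phi(\zeta_\alpha)/\alpha$, and note that $\E[(N-\zeta_\alpha)_+]=\alpha(\bar\zeta-\zeta_\alpha)$. Taking $c=x\rho\zeta_\alpha$ and dividing by $x$, we obtain
\[
\E[(T-b)_+]\le\alpha y,\qquad b=x/2+\rho\zeta_\alpha>0,\qquad y=\rho(\bar\zeta-\zeta_\alpha)>0 .
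\]

By (a) and F1, $T$ has an even log-concave density. That density is nonincreasing on $[0,\infty)$, so $t\mapsto\P[T>t]$ is convex there. Therefore
\[
\alpha y\ge\int_b^{b+2y}\P[T>t]\,dt\ge2y\,\P[T>b+y]=y\,\P[\,|T|\ge b+y].
\]
The choice $x=v(u)^{1/3}\bar\zeta^{2/3}$ gives $b+y=x/2+\rho\bar\zeta=w_\alpha v(u)^{1/3}$. Since $v(u)^{1/3}(\lambda'H^{-1}\lambda)^{1/2}=\sigma_\lambda$ by homogeneity, (c) follows.

\medskip\noindent\textit{Proof of (d).}
Here $D=\max Y$. For $a>0$, scaling shows that $\max_s\{G(s)-a\,s'Hs/2\}$ has the law of $a^{-1/3}D$. Evaluating at $s=Z$ bounds this maximum below by $D+(1-a)Z'HZ/2$. Thus
\[
(1-a)\,\E[Z'HZ/2]\le(a^{-1/3}-1)\,\E[D],
\]
where the case $a<1$ establishes integrability. Divide by $1-a$ and let $a\to1$ from each side to get $\E[Z'HZ/2]=\E[D]/3$. Now apply (b) with $c=0$. \qed

\subsection{Proof of Theorem \ref{feasible}}

Suprema of $Y_n$ are taken over $s$ with $\theta_0+s/r_n\in\Theta$. The quantities in Step 2 are well defined with probability tending to one.

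\medskip\noindent\textit{Localization.}
Let $Q_n=\E[Y_n]$. By CRA(i)--(ii) and Taylor's theorem, there are $\eta>0$ and $\delta\in(0,\delta_0]$ such that, for large $n$,
\[
Q_n(s)\le1-\eta\|s\|^2\ \text{ if }\|s\|\le\delta r_n,\qquad Q_n(s)\le-\eta r_n^2\ \text{ otherwise}.
\]
By F4 and CRA(iii), $\E\sup_{\|s\|\le K}|Y_n-Q_n|\le C\sqrt K$ for $K\le\delta r_n$. By F4 and CRA(i), $\E\sup_s|Y_n-Q_n|\le C\sqrt{r_n}$. Fix $c\ge0$. For large $j_0$ and $n$, Markov's inequality on dyadic shells gives
\[
\P\Big[\sup_{\|s\|>2^{j_0}}Y_n(s)\ge-c\Big]\le\sum_{j\ge j_0}\frac{C2^{(j+1)/2}}{\eta4^j-1-c}+\frac{C\sqrt{r_n}}{\eta r_n^2-c}.
\]
Consequently,
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_{n\to\infty}\P\Big[\sup_{\|s\|>K}Y_n(s)\ge-c\Big]=0\qquad\text{for every }c\ge0.
\end{equation}

With $L=\{s:\Lambda's=0\}$, we have $\LR_n(\Lambda'\theta_0)=\sup Y_n-\sup_LY_n$. Since $Y_n(0)=0$, \eqref{tight} allows both suprema to be restricted to a fixed ball, outside an event of arbitrarily small limiting probability. The same is true of $Y$. Hence \eqref{CJN} implies $\LR_n(\Lambda'\theta_0)\rightsquigarrow D$.

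\medskip\noindent\textit{Consistency of $\tilde v_n$.}
Fix $K$. For $\|s\|\le K$, put
\[
f_{n,s}(z)=\frac{q_n}{r_n}\{m_n(z,\theta_0+s/r_n)-m_n(z,\theta_0)\},\qquad F_n=\frac{q_n}{r_n}\bar d_n^{K/r_n}.
\]
Note that $n(q_n/r_n)^2=r_nq_n$. By CRA(iii) and (v), $n\E[F_n^2]=O(1)$ and $n\E[F_n^2\I(F_n>\epsilon)]\to0$ for every $\epsilon>0$.

The pseudometrics $\rho_n(s,t)=\{n\E[(f_{n,s}-f_{n,t})^2]\}^{1/2}$ converge pointwise to $v(s-t)^{1/2}$. For every $C>0$,
\begin{align*}
\rho_n(s,t)^2&\le4r_nq_n\E\big[(\bar d_n^{K/r_n})^2\,\I(q_n\bar d_n^{K/r_n}>C)\big]\\
&\quad+2Cr_n\E|m_n(z,\theta_0+s/r_n)-m_n(z,\theta_0+t/r_n)|.
\end{align*}
By CRA(v), the $\rho_n$ are asymptotically equicontinuous, so their convergence is uniform.

The functions $(f_{n,s}-f_{n,t})^2\I(F_n\le\epsilon)$ form uniformly manageable classes with envelopes $4\epsilon F_n$, because squaring is $4\epsilon$-Lipschitz on $[-2\epsilon,2\epsilon]$. By F4,
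\[
\E\sup_{\|s\|,\|t\|\le K}\Big|\sum_{i=1}^n(f_{n,s}-f_{n,t})^2(z_i)-\rho_n(s,t)^2\Big|\le C\epsilon+8n\E[F_n^2\I(F_n>\epsilon)].
\]
Letting $n\to\infty$ and then $\epsilon\to0$ shows that the sum converges to $v(s-t)$ uniformly in probability. With $\hat Z_n=r_n(\hat\theta_n-\theta_0)=O_{\P}(1)$, we have
\[
\tilde v_n(s)=\sum_{i=1}^n(f_{n,\hat Z_n+s}-f_{n,\hat Z_n})^2(z_i).
\]
As $K$ was arbitrary, $\tilde v_n\to_{\P}v$ uniformly on compact sets.

\medskip\noindent\textit{Coverage.}
By \eqref{calpha}, $c_\alpha$ is Lipschitz in the weights. Thus $\tilde c_\alpha\to_{\P}c_\alpha$ and $\tilde\sigma_\lambda\to_{\P}\sigma_\lambda$. Both coverage statements follow from Theorem \ref{main}(b)--(c), Slutsky's theorem, and the portmanteau theorem for open sets.

\medskip\noindent\textit{Radius.}
Let $\tau\in\mathrm{CS}_n$ and $\epsilon\in(0,1)$. There is an $s$ with
\[
\Lambda's=r_n(\tau-\Lambda'\theta_0),\qquad Y_n(s)\ge\sup_LY_n-\tilde c_\alpha-\epsilon\ge-\tilde c_\alpha-1.
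\]
By \eqref{tight}, all such $s$ lie in a ball of radius $K$, outside an event whose limiting probability tends to zero as $K\to\infty$. Since $U'Hs=(\Lambda'H^{-1}\Lambda)^{-1/2}\Lambda's$, outside that event
\[
\tfrac14R_n^2\le\tilde c_\alpha+\sup_{\|s\|\le K}\big\{Y_n(s)+\tfrac14\|U'Hs\|^2\big\}-\sup_LY_n .
\]
The right side converges in distribution to a variable bounded above by $c_\alpha+\bar D$, where
\[
\bar D=\max_s\big\{Y(s)+\tfrac14\|U'Hs\|^2\big\}-\max_LY\ge0 .
\]
Lemma \ref{compare} with $a(t)=-\|t\|^2/4$ and Brownian scaling give $\E[\bar D]\le2^{1/3}\E[S]\le2^{1/3}c_\alpha$. Apply the portmanteau theorem and Markov's inequality, and let $K\to\infty$:
\[
\limsup_{n\to\infty}\P[R_n\ge x]\le\frac{4(1+2^{1/3})c_\alpha}{x^2}\le\frac{10\,c_\alpha}{x^2}.
\]
This completes the proof. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

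Abrevaya, J., and J. Huang (2005). On the bootstrap of the maximum score estimator. \emph{Econometrica} 73.

Aurzada, F., and M. Helmer (2026). Persistence probabilities of fractional L\'evy fields indexed by hyperbolic space and other Riemannian manifolds. arXiv:2608.17463.

Balabdaoui, F., and J. A. Wellner (2014). Chernoff's density is log-concave. \emph{Bernoulli} 20.

Banerjee, M., and I. W. McKeague (2007). Confidence sets for split points in decision trees. \emph{Annals of Statistics} 35.

Banerjee, M., and J. A. Wellner (2001). Likelihood ratio tests for monotone functions. \emph{Annals of Statistics} 29.

Borell, C. (1974). Convex measures on locally convex spaces. \emph{Arkiv f\"or Matematik} 12.

Borell, C. (1975). Convex set functions in $d$-space. \emph{Periodica Mathematica Hungarica} 6.

Cattaneo, M. D., G. F. Cox, M. Jansson, and K. Nagasawa (2025). Continuity of the distribution function of the argmax of a Gaussian process. arXiv:2501.13265.

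Cattaneo, M. D., M. Jansson, and K. Nagasawa (2020). Bootstrap-based inference for cube root asymptotics. \emph{Econometrica} 88.

Chernoff, H. (1964). Estimation of the mode. \emph{Annals of the Institute of Statistical Mathematics} 16.

Delgado, M. A., J. M. Rodr\'iguez-Poo, and M. Wolf (2001). Subsampling inference in cube root asymptotics with an application to Manski's maximum score estimator. \emph{Economics Letters} 73.

Groeneboom, P. (1989). Brownian motion with a parabolic drift and Airy functions. \emph{Probability Theory and Related Fields} 81.

Groeneboom, P., and J. A. Wellner (2001). Computing Chernoff's distribution. \emph{Journal of Computational and Graphical Statistics} 10.

Honor\'e, B. E., and E. Kyriazidou (2000). Panel data discrete choice models with lagged dependent variables. \emph{Econometrica} 68.

Horowitz, J. L. (1992). A smoothed maximum score estimator for the binary response model. \emph{Econometrica} 60.

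Janson, S., G. Louchard, and A. Martin-L\"of (2010). The maximum of Brownian motion with parabolic drift. \emph{Electronic Journal of Probability} 15.

Kent, J. T. (1982). Robust properties of likelihood ratio tests. \emph{Biometrika} 69.

Kim, J., and D. Pollard (1990). Cube root asymptotics. \emph{Annals of Statistics} 18.

Kuchibhotla, A. K., S. Balakrishnan, and L. Wasserman (2024). The HulC: confidence regions from convex hulls. \emph{Journal of the Royal Statistical Society B} 86.

Lee, S. M. S., and M. C. Pun (2006). On $m$ out of $n$ bootstrapping for nonstandard M-estimation with nuisance parameters. \emph{Journal of the American Statistical Association} 101.

Manski, C. F. (1975). Maximum score estimation of the stochastic utility model of choice. \emph{Journal of Econometrics} 3.

Manski, C. F. (1987). Semiparametric analysis of random effects linear models from binary panel data. \emph{Econometrica} 55.

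Mohammadi, L., and S. van de Geer (2005). Asymptotics in empirical risk minimization. \emph{Journal of Machine Learning Research} 6.

Pollard, D. (1989). Asymptotics via empirical processes. \emph{Statistical Science} 4.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34.

Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. \emph{Annals of Mathematical Statistics} 33.

Rosen, A. M., and T. Ura (2025). Finite sample inference for the maximum score estimand. \emph{Review of Economic Studies}; arXiv:1903.01511.

Seo, M. H., and T. Otsu (2018). Local M-estimation with discontinuous criterion for dependent and limited observations. \emph{Annals of Statistics} 46.

Takatsu, K., and A. K. Kuchibhotla (2025). Honest inference for stochastic optimization. arXiv:2501.07772.

Vitale, R. A. (2000). Some comparisons for Gaussian processes. \emph{Proceedings of the American Mathematical Society} 128.

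Zhang, X., and Q. Zhou (2026). Chernoff's density is strongly log-concave. arXiv:2607.18619.

\endgroup
\end{document}
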